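\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\J}{\mathbf J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The barycenter criterion on $\mathbb Q$-Fano group compactifications]
{A direct proof of the barycenter criterion for singular K\"ahler-Einstein
metrics on $\mathbb Q$-Fano group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

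\subjclass[2020]{Primary: 32Q20; Secondary: 53C25, 32W20, 14M27}
\keywords{K\"ahler-Einstein metrics, group compactifications, moment polytopes,
Ding functional, Legendre transform}

\begin{abstract}
We give a short proof of the criterion of Li, Tian and Zhu for the existence of
a singular K\"ahler-Einstein metric on a $\mathbb Q$-Fano compactification of a
reductive group. The properness of the Ding functional is replaced by one
pointwise inequality for convex functions. The moment polytope is not required
to be fine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact connected Lie group $K$ of dimension $n$, with complexification
$G$, maximal torus $T$ and Weyl group $W$. We identify
$\fa=\sqrt{-1}\,\mathrm{Lie}(T)$ with its dual by a $W$-invariant inner product
which extends the Killing form of the semisimple part. Choose positive roots
$\Phi_+$, with open Weyl chamber $\fa_+$, and set
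$$
\rho=\frac12\sum_{\alpha\in\Phi_+}\alpha,\qquad
\pi(y)=\prod_{\alpha\in\Phi_+}\ip{\alpha}{y}^2,\qquad
\Xi=\Big\{\sum_{\alpha\in\Phi_+}c_\alpha\alpha\ \Big|\ c_\alpha>0\Big\}.
$$
Thus $\Xi$ is the relative interior of the cone spanned by $\Phi_+$. When $G$ is
a torus, $\fa_+=\fa$, $\pi=1$ and $\Xi=\{0\}$.

A \emph{$\mathbb Q$-Fano compactification} of $G$ is a normal projective
$G\times G$-variety $M$ which contains $G$ as a dense orbit and for which $-K_M$
is $\mathbb Q$-Cartier and ample. The closure $Z$ of $T^{\mathbb C}$ in $M$,
polarized by $-K_M|_Z$, has a $W$-invariant moment polytope $P\subset\fa$. With
$P_+=P\cap\fa_+$, put
$$
V=\int_{2P_+}\pi\,dy,\qquad
d\mu=\frac1V\,\mathbf 1_{2P_+}\,\pi\,dy,\qquad
b=bar(2P_+)=\int y\,d\mu(y).
$$

Delcroix \cite{De1} showed that a smooth $M$ is K\"ahler-Einstein exactly when
\begin{align}\label{bary}
b\in 4\rho+\Xi .
\end{align}
This extends the toric theorem of Wang and Zhu \cite{WZ}, and it has a second
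proof by Li, Zhou and Zhu \cite{LZZ}. Singular toric varieties were treated by
Berman and Berndtsson \cite{BB}. For singular compactifications, Li, Tian and
Zhu obtained the following result. Here $P$ is called \emph{fine} if each vertex
lies on exactly $\dim\fa$ facets.

\begin{theo}[{\cite[Theorem 1.2]{LTZ}}]\label{LTZ}
If $P$ is fine, the existence of a singular K\"ahler-Einstein metric on $M$ is
equivalent to \eqref{bary}.
\end{theo}

Their existence proof first describes the invariant potentials of finite energy
by Legendre transforms, using a weighted comparison principle. It then bounds
the Ricci potential of the Guillemin metric by a case analysis along the
boundary of $P_+$, which is where fineness is used. That bound and the
Pr\'ekopa-Leindler inequality give the properness of a reduced Ding functional,
which is then minimized. The same method, again for fine polytopes, is applied
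to horosymmetric varieties in \cite[Appendix]{TZ}.

It was expected in \cite{LTZ} that fineness is superfluous, and this is now
known. Li and Li \cite{LL} proved the necessity of \eqref{bary} in general.
Sufficiency follows from K-stability criteria for spherical varieties
\cite{De2,LLW} together with the Yau-Tian-Donaldson theorem for singular Fano
varieties \cite{Li}. The purpose of this paper is to prove the general statement
by a short direct argument.

\begin{theo}\label{main}
For every $\mathbb Q$-Fano compactification $M$ of $G$, the existence of a
singular K\"ahler-Einstein metric on $M$ is equivalent to \eqref{bary}.
\end{theo}

The existence proof rests on one observation. Let $\psi$ be a convex function on
$\fa$ which is smallest at the origin, and let $\psi^*$ be its Legendre
transform. Young's inequality at the two points $x$ and $0$ gives
$\psi(x)+\psi^*(y)\ge\max\{\ip xy,0\}$. If we fix the additive constant by
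$\int\psi^*d\mu=0$, then
\begin{align}\label{idea}
\psi(x)\ \ge\ \int\max\{\ip xy,0\}\,d\mu(y).
\end{align}
Under \eqref{bary}, the right side exceeds $4\ip\rho x$ on $\fa_+$ by a positive
multiple of $|x|$, while the Haar density of $G$ is at most $e^{4\ip\rho x}$. So
the volume forms of all the normalized potentials are dominated by a single
integrable function. The Ding functional then has a minimizer by the
Arzel\`a-Ascoli theorem. The Guillemin metric, the comparison principle, the
Pr\'ekopa-Leindler inequality and K-stability play no role, and no result of
\cite{LTZ} is used.

Several ingredients are borrowed. The functional is the one in \cite{LTZ}. The
derivation of its Euler-Lagrange equation through convex envelopes follows
\cite{BB}, and the way we differentiate a Legendre transform is familiar from
optimal transport \cite{Ga}. The closest relatives of \eqref{idea} that we know
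are the first moment estimates in the work on moment measures by
Cordero-Erausquin and Klartag \cite{CK} and Santambrogio \cite{Sa}, where there
are no roots and $\mu$ is centered. For the necessity of \eqref{bary} we use
Delcroix's integration by parts \cite{De1}, after making the metric invariant by
the Matsushima theorem of \cite{BBEGZ}, which is also used in \cite{LL}. Our
contribution is to see that \eqref{idea} controls the semisimple and the central
directions together, and that this one estimate suffices for existence.

Section 2 fixes the notion of singular K\"ahler-Einstein metric. Section 3
reduces the equation to one for convex functions on $\fa$. Section 4 solves the
reduced equation under \eqref{bary}, and Section 5 proves the converse.

\section{Preliminaries on singular K\"ahler-Einstein metrics}

The variety $M$ has klt singularities \cite{AK}. Choose $\ell$ such that
$-\ell K_M$ is a very ample Cartier divisor, embed $M$ by a basis of its
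sections, and let $\omega_0=\frac1\ell\omega_{FS}|_M$. Let $h_0$ be a Ricci
potential, so that $\mathrm{Ric}(\omega_0)-\omega_0=\ddb h_0$ on $M_{\rm reg}$.
The measure $e^{h_0}\omega_0^n$ is extended by zero to $M$.

For an $\omega_0$-plurisubharmonic ($\omega_0$-psh) function $\varphi$, write
$\omega_\varphi=\omega_0+\ddb\varphi$ and
$$
\omega_\varphi^n=\lim_{j\to\infty}\mathbf 1_{\{\varphi>-j\}}\,
\omega^n_{\max\{\varphi,-j\}} .
$$
This measure puts no mass on proper analytic subsets. On an open set where
$\varphi$ is locally bounded, it is the Bedford-Taylor product
\cite[Section 1]{BBEGZ}. The following is the definition used in
\cite{BBEGZ,LTZ}.

\begin{defi}\label{KE}
The current $\omega_\varphi$ is a singular K\"ahler-Einstein metric if
\begin{align}\label{KEeq}
\int_M\omega_\varphi^n=\int_M\omega_0^n\qquad\text{and}\qquad
\omega_\varphi^n=e^{h_0-\varphi}\omega_0^n .
\end{align}
\end{defi}

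We recall two general facts, valid on any $\mathbb Q$-Fano variety with klt
singularities.

\begin{theo}[{\cite[Section 3 and Theorem 5.2]{BBEGZ}}]\label{general}
Let $\omega_\varphi$ be a singular K\"ahler-Einstein metric on $M$. Then
\begin{itemize}
\item[(1)] $\varphi$ is continuous on $M$ and smooth on $M_{\rm reg}$;
\item[(2)] the stabilizer of $\omega_\varphi$ in $\mathrm{Aut}^0(M)$ is a
maximal compact subgroup.
\end{itemize}
\end{theo}

By (1), asking in addition that $\varphi$ have finite energy, or be bounded,
does not change Definition \ref{KE}. Apart from this comment, Theorem
\ref{general} is needed only in Section 5.

\section{Moment polytope and invariant potentials}

From now on $Q=2P$. It is a $W$-invariant convex body, and we denote its support
function by $v(x)=\max_{y\in Q}\ip xy$.

\subsection{$K\times K$-invariant functions}

By the $KAK$ decomposition, the formula $\Psi(k_1\exp(x)k_2)=\psi(x)$ matches
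$K\times K$-invariant functions $\Psi$ on $G$ with $W$-invariant functions
$\psi$ on $\fa$. We always denote such a pair by a capital and a small letter.
The correspondence preserves continuity and compactness of support. It also
preserves smoothness: a smooth $W$-invariant function is a smooth function of
the invariant polynomials \cite{Sc}, and these extend to
$\sqrt{-1}\,\mathrm{Lie}(K)$ by Chevalley's restriction theorem.

For a suitably normalized Haar measure $dV_G$, one has
\cite[Proposition 5.28]{Kn}
\begin{align}\label{KAK}
\int_GF\,dV_G=\int_{\fa_+}f\,\J\,dx,\qquad
\J(x)=\prod_{\alpha\in\Phi_+}\sinh^2\ip\alpha x .
\end{align}
We also use Delcroix's computation of the complex Hessian
\cite[Theorem 1.2 and Corollary 1.3]{De1}. If $\psi$ is smooth and $x\in\fa_+$,
then in suitable coordinates the complex Hessian of $\Psi$ at $\exp x$ is block
diagonal, with blocks
\begin{align}\label{hess}
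\frac14D^2\psi(x)\quad\text{and}\quad
\frac{\ip\alpha{\nabla\psi(x)}}2
\begin{pmatrix}\coth\ip\alpha x&\sqrt{-1}\\-\sqrt{-1}&\coth\ip\alpha x
\end{pmatrix},\quad\alpha\in\Phi_+ .
\end{align}
Moreover, for a constant $c_G>0$ independent of $\psi$,
\begin{align}\label{MA}
(\ddb\Psi)^n=c_G\,\frac{\pi(\nabla\psi)\det D^2\psi}{\J}\,dV_G
\qquad\text{at }\exp x .
\end{align}

Next we describe $\omega_0$ on $G$. Since $G$ is connected and reductive, $-K_G$
has a nowhere zero $G\times G$-invariant section $s$. Take the basis defining
$\omega_0$ to be orthonormal for a $K\times K$-invariant inner product and to
consist of weight vectors for right translation by $T$. On $G$, write it as
$\sigma_0s^\ell,\dots,\sigma_Ns^\ell$. Then $\omega_0=\ddb\Psi_0$ on $G$, where
$$
\Psi_0=\frac1\ell\log\sum_i|\sigma_i|^2
$$
is $K\times K$-invariant. We have
$\sigma_i(\exp x)=\sigma_i(e)e^{\ip{\lambda_i}x}$ for weights $\lambda_i$, and
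$\ell P$ is the convex hull of those $\lambda_i$ with $\sigma_i(e)\neq0$, by the
definition of the moment polytope.\footnote{The opposite sign convention
replaces $b$ by $-w_0b$, where $w_0$ is the longest element of $W$. This does
not affect \eqref{bary}.} Hence $\psi_0$ is convex and
\begin{align}\label{psi0}
\sup_\fa|\psi_0-v|<\infty .
\end{align}

The Fubini-Study metric on $-K_M$ has $|s|^2=e^{-\Psi_0}$. It is therefore given
by a smooth volume form on $M_{\rm reg}$ which is a constant multiple of
$e^{-\Psi_0}dV_G$ on $G$. This volume form and $e^{h_0}\omega_0^n$ both have
Ricci form $\omega_0$. The logarithm of their ratio is pluriharmonic on
$M_{\rm reg}$, hence constant, as $M$ is normal and compact. So for some
$c_0>0$,
\begin{align}\label{ric}
e^{h_0}\omega_0^n=c_0\,e^{-\Psi_0}dV_G\qquad\text{on }G .
\end{align}

\subsection{The class $\cC$}

For a function $\psi:\fa\to\mathbb R$, convex or not, let
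$$
\psi^*(y)=\sup_{x\in\fa}\big(\ip xy-\psi(x)\big)\ \in\ [-\psi(0),+\infty].
$$
Define $\cC$ to be the set of $W$-invariant convex functions
$\psi:\fa\to\mathbb R$ such that $\psi-v$ is bounded above and $\psi^*$ is
finite on $\Int Q$. It contains every $W$-invariant convex function at bounded
distance from $v$, and in particular $\psi_0$.

Let $\psi\in\cC$. As $\psi-v$ is bounded above, all subgradients of $\psi$ lie
in $Q$. Thus
\begin{align}\label{lip}
\psi(x)-\psi(x')\le v(x-x')\le R\,|x-x'|,\qquad R=\max_{y\in Q}|y| .
\end{align}
If $y\in\Int Q$, then $\psi^*$ is bounded above by some $C$ on a closed ball of
radius $\epsilon>0$ about $y$. This gives
\begin{align}\label{growth}
\psi(x)-\ip xy\ge\epsilon|x|-C\qquad\text{for all }x\in\fa .
\end{align}
Finally, $\psi^*$ is differentiable at almost every $y\in\Int Q$. At such a
point, $\nabla\psi^*(y)$ is the only minimum point of $\psi-\ip\cdot y$
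\cite[Theorems 23.5, 25.1 and 25.5]{Ro}.

\begin{lemm}\label{stable}
Let $\psi\in\cC$, and let $\psi^*$ be differentiable at $y\in\Int Q$. Let
$\psi_j$ be continuous functions with $\epsilon_j=\sup_\fa|\psi_j-\psi|$ finite
and tending to $0$. Then each $\psi_j-\ip\cdot y$ attains its minimum, and any
choice of minimum points $x_j$ converges to $\nabla\psi^*(y)$.
\end{lemm}

\begin{proof}
Minimum points exist by \eqref{growth}. The function $\theta=\psi-\ip\cdot y$
satisfies $\theta(x_j)\le\min\theta+2\epsilon_j$. So $(x_j)$ is bounded, again
by \eqref{growth}, and each of its limit points minimizes $\theta$.
\end{proof}

\subsection{Monge-Amp\`ere measure}

Suppose first that $\psi\in\cC$ is smooth. It is convex and invariant under the
reflection in each root $\alpha$. Hence $\ip\alpha{\nabla\psi(x)}$ is $\ge0$,
$=0$ or $\le0$ according as $\ip\alpha x$ is positive, zero or negative. It
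follows that $\nabla\psi$ maps $\fa_+$ into $Q\cap\overline{\fa_+}$. It also
follows that, for almost every $y\in2P_+$, the unique preimage $\nabla\psi^*(y)$
lies in $\fa_+$. By the area formula, every bounded Borel function $g$ on $\fa$
satisfies
\begin{align}\label{area}
\frac1V\int_{\fa_+}g\,\pi(\nabla\psi)\det D^2\psi\,dx
=\int g(\nabla\psi^*)\,d\mu .
\end{align}

\begin{prop}\label{measure}
For any $\psi\in\cC$, the function $\Psi$ is continuous and psh on $G$. For
every $W$-invariant $f\in C_c(\fa)$,
\begin{align}\label{weak}
\int_GF\,(\ddb\Psi)^n=c_GV\int f(\nabla\psi^*)\,d\mu .
\end{align}
In particular, $\int_G(\ddb\Psi)^n=c_GV=\int_M\omega_0^n$.
\end{prop}

\begin{proof}
If $\psi$ is smooth, the blocks in \eqref{hess} are positive semidefinite. As
$K\exp(\fa_+)K$ is dense in $G$, the smooth function $\Psi$ is psh. Formula
\eqref{weak} follows from \eqref{KAK}, \eqref{MA} and \eqref{area}.

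In general, convolve $\psi$ with radial mollifiers. We get smooth $W$-invariant
convex functions $\psi_j$, which converge to $\psi$ uniformly on $\fa$ by
\eqref{lip}, and which belong to $\cC$. Then $\Psi_j\to\Psi$ uniformly, so
$\Psi$ is continuous and psh. The left sides of \eqref{weak} converge, because
the Monge-Amp\`ere operator is weakly continuous under uniform convergence of
continuous psh functions \cite{BT}. The right sides converge by dominated
convergence, since $\nabla\psi_j^*\to\nabla\psi^*$ almost everywhere in $Q$ by
Lemma \ref{stable}.

Letting $f$ increase to $1$ shows that the total mass is $c_GV$. The choice
$\psi=\psi_0$ identifies this number with $\int_M\omega_0^n$.
\end{proof}

For a continuous function $\psi$ on $\fa$, put
$$
\cN(\psi)=\int_{\fa_+}e^{-\psi}\J\,dx\ \in\ (0,+\infty].
$$

\begin{prop}\label{reduction}
Suppose that $\psi\in\cC$ satisfies $\cN(\psi)<\infty$ and
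\begin{align}\label{real}
\int f(\nabla\psi^*)\,d\mu=\frac1{\cN(\psi)}\int_{\fa_+}f\,e^{-\psi}\J\,dx
\end{align}
for all $W$-invariant $f\in C_c(\fa)$. Then $\ddb\Psi$ extends to a singular
K\"ahler-Einstein metric on $M$.
\end{prop}

\begin{proof}
The function $\varphi=\Psi-\Psi_0$ is continuous and $\omega_0$-psh on $G$. It
is bounded above by \eqref{psi0}. Since $M$ is normal and $M\setminus G$ is a
proper analytic subset, $\varphi$ extends to an $\omega_0$-psh function on $M$
\cite[Th\'eor\`eme 1.7]{Dem}. By Proposition \ref{measure},
$\int_M\omega_\varphi^n=\int_M\omega_0^n$.

The measures $\omega_\varphi^n$ and $e^{h_0-\varphi}\omega_0^n$ are carried by
$G$. They are $K\times K$-invariant, so they are determined by their values on
invariant test functions $F\in C_c(G)$. By \eqref{weak} and \eqref{real} for the
first measure, and by \eqref{ric} and \eqref{KAK} for the second, these values
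are
$$
\frac{c_GV}{\cN(\psi)}\int_{\fa_+}f\,e^{-\psi}\J\,dx
\qquad\text{and}\qquad c_0\int_{\fa_+}f\,e^{-\psi}\J\,dx .
$$
The two measures are therefore proportional, and \eqref{KEeq} holds after a
constant is added to $\varphi$.
\end{proof}

\section{Reduced Ding functional and existence}

Throughout this section we assume \eqref{bary}. Let
$$
\fz=\{x\in\fa\mid\ip\alpha x=0\text{ for all }\alpha\in\Phi_+\}
$$
be the fixed subspace of $W$. Since $b-4\rho$ is a combination of all the
positive roots with positive coefficients,
\begin{align}\label{dual}
b\perp\fz,\qquad\text{and}\qquad
\ip bx>4\ip\rho x\quad\text{for }x\in\overline{\fa_+}\setminus\fz .
\end{align}
The point $b$ lies in $\Int Q$, and the mean of its $W$-orbit is its projection
to $\fz$, which is $0$. Hence $0\in\Int Q$.

Define
$$
\cI(\psi)=\int\psi^*\,d\mu,\qquad\cD(\psi)=\cI(\psi)-\log\cN(\psi).
$$
We minimize $\cD$ on the set $\cE$ of $W$-invariant convex functions
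$\psi:\fa\to\mathbb R$ with $\psi-v$ bounded above and $\cI(\psi)<\infty$. This
set contains $v$. It is contained in $\cC$: for $\psi\in\cE$, the $W$-invariant
convex function $\psi^*$ is finite almost everywhere on $2P_+$, hence almost
everywhere on $Q$, hence everywhere on $\Int Q$.

\subsection{A pointwise estimate}

We call $\psi\in\cE$ \emph{normalized} if
$$
\psi(0)=\min_\fa\psi\qquad\text{and}\qquad\cI(\psi)=0 .
$$

\begin{lemm}\label{normalize}
For each $\psi\in\cE$ there is a normalized $\tilde\psi\in\cE$ with
$\cD(\tilde\psi)=\cD(\psi)$.
\end{lemm}

\begin{proof}
By \eqref{growth} with $y=0$, the function $\psi$ attains its minimum. The set
of minimum points is convex and $W$-invariant, so it contains a point $z\in\fz$.
Put $\tilde\psi=\psi(\cdot+z)+\cI(\psi)$. Then
$\tilde\psi^*=\psi^*-\ip z\cdot-\cI(\psi)$, so $\cI(\tilde\psi)=-\ip zb=0$.
Translation by $z$ preserves $\fa_+$ and $\J$, so
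$\cN(\tilde\psi)=e^{-\cI(\psi)}\cN(\psi)$.
\end{proof}

The next lemma is the only estimate that we need.

\begin{lemm}\label{key}
There is $\delta>0$ such that every normalized $\psi\in\cE$ satisfies
$\psi\ge0$ on $\fa$ and
\begin{align}\label{dominate}
e^{-\psi(x)}\J(x)\le e^{-\delta|x|}\qquad\text{for all }x\in\fa_+ .
\end{align}
\end{lemm}

\begin{proof}
For all $x$ and $y$ we have
$$
\psi^*(y)\ge\ip xy-\psi(x)\qquad\text{and}\qquad
\psi^*(y)\ge-\psi(0)\ge-\psi(x).
$$
Thus $\psi(x)+\psi^*(y)\ge\max\{\ip xy,0\}$. Integrating in $y$ gives
\begin{align}\label{young}
\psi(x)+\cI(\psi)\ \ge\ H(x):=\int\max\{\ip xy,0\}\,d\mu(y).
\end{align}
As $\cI(\psi)=0$, we obtain $\psi\ge H\ge0$.

We claim that $H(x)>4\ip\rho x$ for all nonzero $x\in\overline{\fa_+}$. If
$x\notin\fz$, then $H(x)\ge\ip bx>4\ip\rho x$ by \eqref{dual}. If $x\in\fz$,
the function $\ip x\cdot$ has $\mu$-mean $\ip bx=0$ and is nonzero
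$\mu$-almost everywhere, so $H(x)>0=4\ip\rho x$. This proves the claim.

Since $H$ is continuous and positively homogeneous of degree one, there is
$\delta>0$ with
\begin{align}\label{gap}
H(x)\ge4\ip\rho x+\delta|x|\qquad\text{on }\overline{\fa_+} .
\end{align}
Finally $\J(x)\le\prod_{\alpha\in\Phi_+}e^{2\ip\alpha x}=e^{4\ip\rho x}$ on
$\fa_+$, and \eqref{dominate} follows.
\end{proof}

\subsection{Existence of a minimizer}

\begin{prop}\label{minimizer}
The functional $\cD$ is finite on $\cE$ and attains its minimum there.
\end{prop}

\begin{proof}
Let $S$ be the supremum of $\cN$ over the normalized elements of $\cE$. By
Lemmas \ref{normalize} and \ref{key}, $0<S<\infty$ and $\inf_\cE\cD=-\log S$.
Choose normalized $\psi_j$ with $\cN(\psi_j)\to S$.

The numbers $\psi_j(0)\ge0$ are bounded. Otherwise
$\psi_j\ge\psi_j(0)\to\infty$ along a subsequence, and \eqref{dominate} would
give $\cN(\psi_j)\to0$ along it, by dominated convergence. By \eqref{lip} and
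the Arzel\`a-Ascoli theorem, we may assume that $\psi_j$ converges locally
uniformly to a $W$-invariant convex function $\psi\le\psi(0)+v$.

By \eqref{dominate} again, $\cN(\psi)=S$. The definition of the Legendre
transform gives $\psi^*\le\liminf_j\psi_j^*$, and the functions
$\psi_j^*\ge-\psi_j(0)$ are uniformly bounded below. So $\cI(\psi)\le0$ by
Fatou's lemma. Hence $\psi\in\cE$ and $\cD(\psi)\le-\log S$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}

Let $\psi$ be a minimizer of $\cD$ on $\cE$. By Proposition \ref{reduction}, it
is enough to verify \eqref{real}. Fix a $W$-invariant $f\in C_c(\fa)$. For
$t\in\mathbb R$ set
$$
u_t=(\psi+tf)^*,\qquad\psi_t=u_t^* .
$$
Then $\psi_t$ is the largest convex function below $\psi+tf$. It is
$W$-invariant, its Legendre transform is $u_t$, and
$$
\psi-|t|\sup|f|\le\psi_t\le\psi+tf .
$$
Therefore $\psi_t\in\cE$, $\cI(\psi_t)=\cI(\psi+tf)$ and
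$\cN(\psi_t)\ge\cN(\psi+tf)$. It follows that
\begin{align}\label{min}
\cD(\psi)\le\cD(\psi_t)\le\cD(\psi+tf)\qquad\text{for all }t\in\mathbb R .
\end{align}

Let $u_0=\psi^*$ be differentiable at $y\in\Int Q$. Let $x_t$ be a minimum point
of $\psi+tf-\ip\cdot y$, so that $x_0=\nabla\psi^*(y)$. Testing the supremum
which defines $u_t(y)$ at $x_0$, and the one which defines $u_0(y)$ at $x_t$, we
get
$$
-tf(x_0)\le u_t(y)-u_0(y)\le-tf(x_t).
$$
By Lemma \ref{stable}, $x_t\to x_0$ as $t\to0$. So the quotients
$(u_t-u_0)/t$ are bounded by $\sup|f|$ and tend to $-f(\nabla\psi^*)$ almost
everywhere in $Q$. By dominated convergence, $\cD(\psi+tf)$ is differentiable at
$t=0$, with derivative
$$
-\int f(\nabla\psi^*)\,d\mu+\frac1{\cN(\psi)}\int_{\fa_+}f\,e^{-\psi}\J\,dx .
$$
This derivative vanishes by \eqref{min}, which is \eqref{real}. \qed

\begin{rem}
Properness was not needed, but it also follows from \eqref{young}. Let
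$\psi\in\cE$ satisfy $\min\psi=\psi(0)=0$, the normalization of \cite{LTZ}. We
have $H(x)\le R|x|$, so $\epsilon=\delta/(2R)\le1/2$ by \eqref{gap}. On $\fa_+$,
$$
\psi\ge(1-\epsilon)\psi\ge(1-\epsilon)\big(H-\cI(\psi)\big)
\ge4\ip\rho x+\tfrac\delta2|x|-(1-\epsilon)\cI(\psi).
$$
Hence $\cD(\psi)\ge\epsilon\,\cI(\psi)-\log\int_{\fa_+}e^{-\delta|x|/2}dx$. This
recovers \cite[Proposition 6.1]{LTZ} for an arbitrary $P$.
\end{rem}

\section{Necessity of the barycenter condition}

Assume now that $M$ has a singular K\"ahler-Einstein metric. In a connected Lie
group, every compact subgroup is conjugate to a subgroup of any given maximal
compact subgroup. We apply this to the image of $K\times K$ in
$\mathrm{Aut}^0(M)$. By Theorem \ref{general} (2), after pulling back the metric
by an automorphism, we obtain a $K\times K$-invariant singular
K\"ahler-Einstein metric $\omega_\varphi$.

For $k\in K\times K$, the potentials $\varphi\circ k$ and $\varphi$ define the
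same current and have the same supremum, so they are equal. By Theorem
\ref{general} (1), $\Psi=\Psi_0+\varphi$ is a smooth invariant psh function on
$G$, and $\Psi-\Psi_0$ is bounded. Restricting $\Psi$ to $T^{\mathbb C}$ shows
that $\psi$ is convex. By \eqref{psi0}, $\psi-v$ is bounded, so $\psi\in\cC$.

By \eqref{KEeq}, \eqref{MA} and \eqref{ric}, there is a constant $c>0$ such that
$$
p:=\frac1V\,\pi(\nabla\psi)\det D^2\psi=c\,e^{-\psi}\J\qquad\text{on }\fa_+ .
$$
Extend $p$ by zero outside $\fa_+$. It is then of class $C^1$ on $\fa$, because
$\J$ vanishes to second order on the walls. Applying \eqref{area} to $g=1$ and
to the components of $\nabla\psi$, we find
\begin{align}\label{moments}
\int_{\fa_+}p\,dx=1,\qquad\int_{\fa_+}\nabla\psi\;p\,dx=b .
\end{align}
On $\fa_+$ we also have
$$
\nabla p=\Big(2\sum_{\alpha\in\Phi_+}\coth\ip\alpha x\,\alpha-\nabla\psi\Big)p .
$$

Choose cutoff functions $\chi_j\in C_c^\infty(\fa)$ with $0\le\chi_j\nearrow1$
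and $\sup|\nabla\chi_j|\to0$. Then
$$
\int_\fa\chi_j\nabla p\,dx=-\int_\fa p\,\nabla\chi_j\,dx\longrightarrow0 .
$$
Since $\nabla\psi$ is bounded, \eqref{moments} gives
$$
b=\lim_{j\to\infty}2\sum_{\alpha\in\Phi_+}c_{\alpha,j}\,\alpha,\qquad
c_{\alpha,j}=\int_{\fa_+}\chi_j\coth\ip\alpha x\;p\,dx\ \ge0 .
$$
Pair this identity with $\rho$. As $\ip\alpha\rho>0$ for all $\alpha\in\Phi_+$,
each sequence $(c_{\alpha,j})_j$ is bounded. By monotone convergence, it has the
finite limit $c_\alpha=\int_{\fa_+}\coth\ip\alpha x\,p\,dx$. We have
$c_\alpha>1$, because $p$ is a probability density and $\coth>1$ on
$(0,\infty)$. Therefore
$$
b-4\rho=2\sum_{\alpha\in\Phi_+}(c_\alpha-1)\,\alpha\ \in\ \Xi .
$$
This is \eqref{bary}, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
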